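\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\der}{\mathrm{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\norm}[1]{\|#1\|}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\Stokes}{\mathbb{S}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ddt}{\frac{d}{dt}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Existence and Uniqueness of Weak Solutions to
Navier--Stokes--Cahn--Hilliard Models with Unmatched Densities,
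Mass Transfer and Chemotaxis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the general Navier--Stokes--Cahn--Hilliard system with mass transfer and chemotaxis derived by Lam and Wu, who analyzed it for equal densities and zero excess of total mass. For singular potentials we remove both restrictions and construct global weak solutions in two and three dimensions, with prescribed mass transfer terms. In two dimensions we prove that every weak solution is strong for positive times, and that weak solutions are unique for all initial data of finite energy. The viscosity and both mobilities may depend on the order parameter, and no separation from the pure phases is used. As a special case we obtain the uniqueness of weak solutions to the two-dimensional Abels--Garcke--Gr\"un model.
\end{abstract}

\section{Introduction}

Diffuse interface models of tumor growth describe the tumor and the host tissue as two fluids that exchange mass and respond to a nutrient. When inertia is retained and the two fluids have different densities, both diffusion across the interface and mass transfer carry momentum, and mass transfer also changes volume. Lam and Wu \cite{LW} derived a thermodynamically consistent model with these features. For their choice of the chemical free energy it reads
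\begin{subequations}\label{NSCH}
\begin{align}
\div v&=U,\\
\pd_t(\rho v)+\div\big(v\otimes(\rho v+\kappa j)\big)
 &=-\nabla\pi+\div\big(2\eta(\ph)\der v-B\nabla\ph\otimes\nabla\ph\big),\\
\pd_t\ph+\div(\ph v+j)&=\Gamma,\qquad j=-m(\ph)\nabla\mu,\\
\mu&=A\Psi'(\ph)-B\Delta\ph-\chi\sigma,\\
\pd_t\sigma+\div(\sigma v)&=\div\big(n(\ph)\nabla(\sigma-\chi\ph)\big)+S .
\end{align}
\end{subequations}
The unknowns are the volume-averaged velocity $v$, the pressure $\pi$, the difference of volume fractions $\ph$, the chemical potential $\mu$ and the nutrient density $\sigma$. We write $\der v$ for the symmetric gradient. If $\overline\rho_i>0$ and $\Gamma_i$ are the specific density and the mass source of fluid $i$, then
\[
\rho=\rho(\ph)=\kappa\ph+\frac{\overline\rho_1+\overline\rho_2}{2},\quad
\kappa=\frac{\overline\rho_2-\overline\rho_1}{2},\quad
U=\frac{\Gamma_1}{\overline\rho_1}+\frac{\Gamma_2}{\overline\rho_2},\quad
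\Gamma=\frac{\Gamma_2}{\overline\rho_2}-\frac{\Gamma_1}{\overline\rho_1}.
\]
Without nutrient and sources, \eqref{NSCH} is the model of Abels, Garcke and Gr\"un \cite{AGG}.

The analysis in \cite{LW} concerns $\kappa=0$, $U=0$ and a regular potential. It yields global weak solutions in two and three dimensions, and unique global strong solutions in two dimensions for $(v_0,\ph_0,\sigma_0)\in H^1\times H^3\times H^1$. The general model was left open, and the uniqueness of weak solutions was not obtained.

For equal densities much more is now known. Uniqueness of two-dimensional weak solutions with a singular potential and constant mobility was proved by Giorgini, Miranville and Temam \cite{GMT}, and with chemotaxis by He \cite{He}; see also \cite{GHW1,HW}. Conti, Galimberti, Gatti and Giorgini \cite{CGGG} treated the Cahn--Hilliard equation with variable mobility. Chen and Wu \cite{CW} proved uniqueness with variable mobility for a Navier--Stokes--Cahn--Hilliard system with thermal effects. They assume matched densities, and record uniqueness under more general assumptions as open.

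For unmatched densities and $U=0$, weak solutions of the model in \cite{AGG} were constructed by Abels, Depner and Garcke \cite{ADG}. Two-dimensional strong well-posedness with constant mobility is due to Giorgini \cite{Gi} and to Abels, Garcke and Giorgini \cite{AGGi}, who also proved that weak solutions regularize. A related model with chemotaxis is studied in \cite{GHW2}. The closest result to ours is that of Grasselli, Ouyang and Wu \cite{GOW}. They allow variable mobilities, a surfactant and a spatially constant reaction term. In two dimensions they obtain global strong solutions and weak-strong uniqueness, for regular data and under growth conditions on the potential that give strict separation from $\pm1$. To our knowledge, uniqueness for finite energy data was not known for any $\kappa\ne0$, even with constant viscosity and mobility and without nutrient or sources.

We prove this uniqueness for the full system \eqref{NSCH}. The obstacle is the flux $j$ in the momentum equation. Convexity of the singular part of $\Psi$ controls the difference $\ph_1-\ph_2$ of two solutions in $L^\infty(0,T;(H^1)')\cap L^2(0,T;H^1)$, but gives no Lipschitz control of $j_1-j_2$. We write $j_1-j_2$ as a time derivative plus a remainder, and integrate by parts in time against the solution of a backward Stokes problem. The resulting terms are critical at $t=0$. They become subcritical when time derivatives are taken along the drift $\kappa j/\rho$, thanks to an antisymmetric structure and to a fractional time regularity of $j$ that follows from convexity.

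The paper is organized as follows.
\begin{itemize}
\item Section \ref{sec:Analysis} contains the setting, the elliptic tools and the main results.
\item In Section \ref{sec:weak} we construct global weak solutions to the general model in two and three dimensions (Theorem \ref{thm:weak}).
\item In Section \ref{sec:reg} we show that two-dimensional weak solutions regularize, with explicit rates as $t\to0$ (Theorem \ref{thm:reg}).
\item In Section \ref{sec:uniq} we prove their uniqueness (Theorem \ref{thm:uniq}).
\end{itemize}

\section{Analysis of the general model}\label{sec:Analysis}

\subsection{Problem setting}

Let $\Omega\subset\R^d$, $d=2,3$, be a smooth bounded domain with outer normal $\nu$, let $T\in(0,\infty)$ and $Q=\Omega\times(0,T)$. We impose
\begin{equation}\label{bdy}
v=0,\quad \pd_\nu\ph=\pd_\nu\mu=\pd_\nu\sigma=0\ \text{ on }\pd\Omega,
\qquad (v,\ph,\sigma)|_{t=0}=(v_0,\ph_0,\sigma_0).
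\end{equation}
We take $A=B=1$. This is achieved by dividing $\mu,\pi,\eta,\overline\rho_i,\Gamma_i$ by $B$, dividing $\sigma,\chi,S$ by $\sqrt B$, and replacing $m,\Psi$ by $Bm$, $A\Psi/B$. We set
\[
M=\rho v+\kappa j,\qquad b=\kappa j/\rho,\qquad \Theta=\Gamma_1+\Gamma_2=\kappa\Gamma+\rho(0)U .
\]
The equations for $\div v$ and $\ph$ imply the mass balance
\begin{equation}\label{mass}
\pd_t\rho+\div M=\Theta\ \text{ in }Q,\qquad M\cdot\nu=0\ \text{ on }\pd\Omega .
\end{equation}

\subsection{Preliminaries}

The norm of $L^p=L^p(\Omega)$ is $\norm{\cdot}_p$, and $\norm{\cdot}=\norm{\cdot}_2$. We write $(f,g)=\int_\Omega f\cdot g$, denote the mean of $f$ by $\overline f$, and put $H^2_N=\{f\in H^2:\pd_\nu f=0\}$. The usual solenoidal spaces are $L^2_\sigma$ and $H^1_{0,\sigma}$, and $\Stokes$ is the Stokes operator, with $D(\Stokes)=H^2\cap H^1_{0,\sigma}$. The letters $c,C$ denote positive constants, and $\Lambda$ denotes a nonnegative function of time with $\int_0^T\Lambda\le C$. All three may change from line to line. In two dimensions we use, mostly without comment, the interpolation inequalities
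\begin{equation}\label{GN}
\begin{aligned}
\norm{f}_q&\le C\norm{f}^{2/q}\norm{f}_{H^1}^{1-2/q},&
\norm{f}_\infty+\norm{f}_{H^1}&\le C\norm{f}^{1/2}\norm{f}_{H^2}^{1/2},\\
\norm{f}_\infty&\le C_\eps\norm{f}_{H^1}^{1-\eps}\norm{f}_{H^2}^{\eps},&
\norm{\nabla f}_{2p/(p-1)}^2&\le C\norm{f}_q\norm{f}_{H^2},
\end{aligned}
\end{equation}
where $2<q<\infty$, $\frac1p+\frac1q=\frac12$ and $0<\eps<1$. We quote two known results.

\begin{lemma}\label{lem:known}
$\mathrm{(a)}$ \emph{(\cite[Appendix B]{GMT})} For $z\in D(\Stokes)$ write $\Stokes z=-\Delta z+\nabla\pi_z$ with $\overline{\pi_z}=0$. Then $\norm{z}_{H^2}+\norm{\pi_z}_{H^1}\le C\norm{\Stokes z}$ and $\norm{\pi_z}\le C\norm{\nabla z}^{1/2}\norm{\Stokes z}^{1/2}$.

$\mathrm{(b)}$ \emph{(Meyers' estimate, \cite{Gr})} Given $0<a_*\le a^*$, there exist $p\in(2,\infty)$ and $C$ with the following property. If $a$ is measurable, $a_*\le a\le a^*$, and $\psi\in H^1$ satisfies $|(a\nabla\psi,\nabla\zeta)|\le K\norm{\nabla\zeta}_{p/(p-1)}$ for all $\zeta\in H^1$, then $\norm{\nabla\psi}_p\le CK$.
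\end{lemma}

For $f$ with zero mean, let $g=\cG_\ph f$ be the solution of $-\div(m(\ph)\nabla g)=f$, $\pd_\nu g=0$, $\overline g=0$. Estimates of the following type appear in \cite{CGGG,GMT}. We give the proof because the powers of $h$ matter.

\begin{lemma}\label{lem:ell}
Let $d=2$, and let $m\in C_b^2(\R)$ and $\eta\in C_b^1(\R)$ have positive lower bounds. Let $\ph\in H^2$ and $h=1+\norm{\ph}_{H^2}$. For $f\in H^1$ with $\overline f=0$, $g=\cG_\ph f$ and $z\in D(\Stokes)$,
\begin{align}
\norm{\nabla g}_{H^2}+\norm{m(\ph)\nabla g}_{H^2}&\le C\big(\norm{\nabla f}+h^2\norm{\nabla g}\big),\label{ell:N}\\
c\norm{z}_{H^2}^2&\le\big(-\div(2\eta(\ph)\der z),\Stokes z\big)+Ch^4\norm{\nabla z}^2,\label{ell:S}
\end{align}
where the constants depend on $\ph$ only through $\norm{\ph}_{H^1}$.
\end{lemma}

\begin{proof}
We have $\norm{\nabla\ph}_4\le Ch^{1/2}$. Elliptic regularity for $-\Delta g=(f+m'\nabla\ph\cdot\nabla g)/m$ gives $g\in H^3$. With the product rule, it bounds the left-hand side $e$ of \eqref{ell:N} by
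\[
C\big(\norm{\nabla f}+h^{1/2}\norm{f}_4+h\norm{\nabla g}_\infty+h^{1/2}\norm{\nabla^2g}_4\big).
\]
Put $a=\norm{\nabla g}$. Since $\norm{f}^2=(m\nabla g,\nabla f)$, we have $\norm{f}_4\le Ca^{1/4}\norm{\nabla f}^{3/4}$. Also $\norm{\nabla g}_\infty\le C(ae)^{1/2}$ and $\norm{\nabla^2g}_4\le Ca^{1/4}e^{3/4}$. Young's inequality gives \eqref{ell:N}. Next,
\[
(-\div(2\eta\der z),\Stokes z)=(\eta\Stokes z,\Stokes z)+(\pi_z\nabla\eta-2\der z\nabla\eta,\Stokes z).
\]
By Lemma \ref{lem:known}(a) the last term is at most $Ch^{1/2}\norm{\nabla z}^{1/4}\norm{\Stokes z}^{7/4}$ in absolute value, and \eqref{ell:S} follows.
\end{proof}

\subsection{Main results}

We make the following assumptions.
\begin{enumerate}
\item[(A1)] $m,n,\eta\in C^0(\R)$ are bounded above and below by positive constants, and $\chi\ge0$.
\item[(A2)] The sources are prescribed, with $S\in L^2(Q)$, $\Gamma\in L^2(0,T;L^\infty)$, and $U=\div V$ for some $V\in C^2(\overline Q;\R^d)$ that vanishes on $\pd\Omega\times[0,T]$.
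\item[(A3)] $u_0:=v_0-V(0)\in L^2_\sigma$, $\ph_0\in H^1$ and $\sigma_0\in L^2$.
\item[(A4)] $\Psi=F+G$, and one of the following holds.

\emph{Singular case.} The densities $\overline\rho_1,\overline\rho_2>0$ are arbitrary. The function $F\in C^0([-1,1])\cap C^2(-1,1)$ is convex, $F(0)=F'(0)=0$, $F'(s)\to\pm\infty$ as $s\to\pm1$, and $G\in C^2_b(\R)$. Moreover $|\ph_0|\le1$ and $|\overline{\ph_0}+\int_0^t\overline\Gamma|<1$ for all $t\in[0,T]$.

\emph{Regular case.} $\kappa=0$, $F=0$, and $0\le G\in C^2(\R)$ satisfies
\[
|G''(s)|\le C(1+|s|^r),\quad |G'(s)|\le C(1+G(s)),\quad G(s)\ge C_3s^2-C,
\]
where $C_3>2\chi^2$, $r\ge0$, and $r<4$ if $d=3$.
\end{enumerate}
The no-slip condition forces $\overline U=0$. Conversely, every smooth $U$ with zero mean is admissible, as one sees by solving a stationary Stokes problem. The singular case covers the logarithmic potential, and its last condition says that the sources do not exhaust either fluid. The regular case consists of the hypotheses on $\Psi$ in \cite[Theorem 1]{LW}.

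\begin{defn}\label{def:weak}
A weak solution to \eqref{NSCH}, \eqref{bdy} is a quadruple $(v,\ph,\mu,\sigma)$ with
\begin{align*}
u:=v-V&\in L^\infty(0,T;L^2_\sigma)\cap L^2(0,T;H^1_{0,\sigma}),\qquad \mu\in L^2(0,T;H^1),\\
\ph&\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2_N)\cap H^1(0,T;(H^1)'),\\
\sigma&\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)\cap W^{1,4/3}(0,T;(H^1)'),
\end{align*}
and $|\ph|<1$ a.e.\ in the singular case, such that
\begin{subequations}
\begin{align}
\ddt(\rho v,\xi)&=(v,M\cdot\nabla\xi)-(2\eta(\ph)\der v,\der\xi)+(\nabla\ph\otimes\nabla\ph,\nabla\xi),\label{w:v}\\
\langle\pd_t\ph,\zeta\rangle&=(\ph v+j,\nabla\zeta)+(\Gamma,\zeta),\label{w:ph}\\
\mu&=\Psi'(\ph)-\Delta\ph-\chi\sigma\quad\text{a.e.\ in }Q,\label{w:mu}\\
\langle\pd_t\sigma,\zeta\rangle&=(\sigma v-n(\ph)\nabla(\sigma-\chi\ph),\nabla\zeta)+(S,\zeta)\label{w:si}
\end{align}
\end{subequations}
hold in the sense of distributions on $(0,T)$ for all $\xi\in D(\Stokes)$ and $\zeta\in H^1$, and such that $\ph(0)=\ph_0$, $\sigma(0)=\sigma_0$ and $\operatorname*{ess\,lim}_{t\to0}\norm{v(t)-v_0}=0$.
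\end{defn}

No energy inequality is required. If one holds from $t=0$, then weak attainment of $v_0$ implies strong attainment (see the end of Section \ref{sec:weak}). Thus the definition includes the weak solutions of \cite{ADG} with constant capillarity coefficient.

\begin{thm}[Global weak solutions in 2D and 3D]\label{thm:weak}
Under \emph{(A1)--(A4)}, problem \eqref{NSCH}, \eqref{bdy} has a weak solution on $[0,T]$.
\end{thm}

For the next two results we add an assumption that does not involve the initial data or the potential.
\begin{enumerate}
\item[(A5)] $d=2$, $m\in C_b^2(\R)$, $n,\eta\in C^1_b(\R)$ and $\Gamma\in L^2(0,T;H^1)$. In the singular case, also $\Gamma\in H^1(0,T;L^2)$.
\end{enumerate}

\begin{thm}[Instantaneous regularization in 2D]\label{thm:reg}
Under \emph{(A1)--(A5)}, every weak solution satisfies $v\in H^1(s,T;L^2)$ for all $s>0$ and, for all $\eps>0$,
\begin{gather}
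\sqrt t\,\sigma\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2),\qquad \sqrt t\,\pd_t\sigma\in L^2(Q),\label{reg:si}\\
\ph\in L^4(0,T;H^2),\quad\sqrt t\,\ph\in L^\infty(0,T;W^{2,4}),\quad \sqrt t\,\pd_t\ph\in L^2(0,T;H^1),\label{reg:ph}\\
\sqrt t\,\mu\in L^\infty(0,T;H^1)\cap L^2(0,T;H^3),\label{reg:mu}\\
t^{1/2+\eps}v\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2),\quad t^{1/2+\eps}(\pd_tv+b\cdot\nabla v)\in L^2(Q).\label{reg:v}
\end{gather}
\end{thm}

\begin{thm}[Uniqueness of weak solutions in 2D]\label{thm:uniq}
Under \emph{(A1)--(A5)}, problem \eqref{NSCH}, \eqref{bdy} has exactly one weak solution on $[0,T]$.
\end{thm}

\begin{remark}
$\mathrm{(1)}.$ The regular case with $U=0$ is the setting of \cite{LW}. There, the hypotheses of \cite[Theorems 2 and 3]{LW} imply \emph{(A5)}. So Theorem \ref{thm:uniq} extends their uniqueness statement from strong solutions to the weak solutions of \cite[Theorem 1]{LW}.

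$\mathrm{(2)}.$ Taking $\chi=0$, $\sigma_0=0$ and $U=\Gamma=S=0$ in the singular case gives the uniqueness of weak solutions to the two-dimensional Abels--Garcke--Gr\"un model, for any density ratio and with variable viscosity and mobility.
\end{remark}

\section{Proof of Theorem \ref{thm:weak}: global weak solutions}\label{sec:weak}

The energy identity in \cite{LW} contains the product of $U$ and the pressure. We avoid it by working with the kinetic energy of $u=v-V$.

\subsection{Galerkin approximation}

Let $Y_k$ be the span of the first $k$ eigenfunctions of $\Stokes$, and let $W_l$ be the span of the first $l$ eigenfunctions of the Neumann Laplacian. Denote the orthogonal projections by $\Pi_k$ and $P_l$. Define $\lambda=\lambda_l>0$ by letting $\lambda^{-4}$ be the $(l+1)$-th Neumann eigenvalue, so that
\begin{equation}\label{tail}
\norm{f-P_lf}\le\lambda^2\norm{\nabla f}.
\end{equation}
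In the regular case put $F_l=0$. In the singular case let
$F_l(s)=\min_{|s'|\le1}\big(F(s')+\frac1{2\lambda}|s-s'|^2\big)$ be the Moreau envelope. Then $F_l\in C^2(\R)$, $0\le F_l''\le\lambda^{-1}$, $F_l(s)\ge\frac1{2\lambda}(|s|-1)_+^2$, and $F_l'\to F'$ locally uniformly in $(-1,1)$ with $|F_l'|\le|F'|$. By \eqref{tail},
\begin{equation}\label{init}
\int_\Omega F_l(P_l\ph_0)\le\int_\Omega F(\ph_0)+\lambda^3\norm{\nabla\ph_0}^2 .
\end{equation}
Put $\Psi_l=F_l+G$. As in \cite{Fr}, we extend the density from $[-1,1]$ to a function $\tilde\rho\in C_b^2(\R)$ with a positive lower bound, taken constant if $\kappa=0$.

We seek $u(t)\in Y_k$ and $\ph(t),\mu(t),\sigma(t)\in W_l$, with $(u,\ph,\sigma)(0)=(\Pi_ku_0,P_l\ph_0,P_l\sigma_0)$. Write $v=u+V$, $\tilde\rho=\tilde\rho(\ph)$, $M=\tilde\rho v+\kappa j$ and $N=\sigma-\chi\ph$. We require \eqref{w:ph} and \eqref{w:si} for $\zeta\in W_l$,
\begin{equation}\label{G:mu}
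\mu=-\Delta\ph+P_l\big(\Psi_l'(\ph)-\chi\sigma\big),
\end{equation}
and, for $\xi\in Y_k$,
\begin{multline}\label{G:v}
\big(\tilde\rho\,\pd_tu+\tfrac12(\pd_t\tilde\rho+\Theta)u,\xi\big)+\tfrac12(M\cdot\nabla u,\xi)-\tfrac12(M\cdot\nabla\xi,u)+(2\eta(\ph)\der v,\der\xi)\\
=-\big(\tilde\rho\,\pd_tV+M\cdot\nabla V+\Theta V+\ph\nabla\mu+\sigma\nabla N,\xi\big).
\end{multline}
After substituting for $\mu$ and $\pd_t\ph$, this is a system of ordinary differential equations with a positive definite mass matrix. It has a local solution by Carath\'eodory's theorem.

\subsection{A priori estimates and passage to the limit}

Unless stated otherwise, constants do not depend on $k$ or on $l$, which is taken large.

\paragraph{First estimate.} Let
\[
E=\int_\Omega\tfrac12\tilde\rho|u|^2+\tfrac12|\nabla\ph|^2+\Psi_l(\ph)+\tfrac12\sigma^2-\chi\sigma\ph .
\]
In both cases $\Psi_l(s)\ge C_3s^2-C$ for some $C_3>2\chi^2$. Hence, for a suitable $C$, the quantity $\cE=E+C$ controls $1+\norm{u}^2+\norm{\ph}_{H^1}^2+\norm{\sigma}^2+\norm{\Psi_l(\ph)}_1$. Testing \eqref{G:v}, \eqref{w:ph} and \eqref{w:si} with $u$, $\mu$ and $N$ gives
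\begin{multline*}
\cE'+\int_\Omega2\eta|\der u|^2+m|\nabla\mu|^2+n|\nabla N|^2
=-\big(\tfrac12\Theta u+\tilde\rho\,\pd_tV+M\cdot\nabla V+\Theta V,u\big)\\
-(2\eta\der V,\der u)+(\ph V,\nabla\mu)+(\sigma V,\nabla N)+(\Gamma,\mu)+(S,N).
\end{multline*}
We claim that
\begin{equation}\label{mean}
|\overline\mu|\le C\big(\cE+\cE^{1/2}\norm{\nabla\mu}\big).
\end{equation}
In the regular case this follows from $|G'|\le C(1+G)$. In the singular case $\overline\ph(t)=\overline{\ph_0}+\int_0^t\overline\Gamma$ stays in a compact subset of $(-1,1)$, which gives the standard inequality $F_l'(s)(s-\overline\ph)\ge c|F_l'(s)|-C$. Testing \eqref{G:mu} with $\ph-\overline\ph$ then yields $\norm{F_l'(\ph)}_1\le C+C(1+\norm{\nabla\mu}+\norm{\sigma})\norm{\nabla\ph}$, and \eqref{mean} follows. By Poincar\'e's and Young's inequalities,
\begin{equation}\label{energy}
\cE'+c\big(\norm{\der u}^2+\norm{\nabla\mu}^2+\norm{\nabla N}^2\big)\le C\big(1+\norm{\Gamma}_\infty^2+\norm{S}^2\big)\cE .
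\end{equation}
Thus the solution exists on $[0,T]$, $\cE$ is bounded, and $u,\mu,\sigma$ are bounded in $L^2(0,T;H^1)$.

\paragraph{Second estimate.} We have $\norm{G'(\ph)}\le C$, except in the regular case with $d=3$ and $r>2$. There, Agmon's inequality gives
$\norm{G'(\ph)}\le C+C\norm{\ph}_6^3\norm{\ph}_\infty^{r-2}\le C+C\norm{\ph}_{H^2}^{(r-2)/2}$, with exponent less than one. Testing \eqref{G:mu} with $-\Delta\ph$, and using $F_l''\ge0$ and \eqref{mean}, we obtain in all cases
\begin{equation}\label{H2}
\norm{\ph}_{H^2}^2+\norm{\mu}_{H^1}\le C(1+\norm{\nabla\mu}).
\end{equation}
By \eqref{G:mu}, $P_lF_l'(\ph)$ is bounded in $L^2(Q)$, and by \eqref{tail} so is $F_l'(\ph)$. Since $\norm{\ph v}\le\norm{\ph}_3\norm{v}_6$ and $\norm{\sigma v}\le\norm{\sigma}_3\norm{v}_6$, the equations bound $\pd_t\ph$ in $L^2(0,T;(H^1)')$ and $\pd_t\sigma$ in $L^{4/3}(0,T;(H^1)')$.

\paragraph{Passage to the limit as $l\to\infty$.} By the Aubin--Lions lemma, along a subsequence $\ph$ converges in $C^0([0,T];L^2)\cap L^2(0,T;H^1)$ and a.e., and $\sigma$ converges in $L^2(Q)$. In the singular case, Fatou's lemma and the bound on $F_l'(\ph)$ show that the limit lies in $(-1,1)$ a.e. So in both cases $\Psi_l'(\ph)$ converges to the right limit a.e.\ and weakly in $L^2(Q)$.

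For fixed $\xi,\xi'\in Y_k$ we have $|\ddt(\tilde\rho\xi,\xi')|\le C(\xi,\xi')\norm{\pd_t\ph}_{(H^1)'}$. Hence for fixed $k$ the mass matrix is bounded in $H^1(0,T)$, and by \eqref{G:v} so are the coefficients of $u$. Both converge uniformly and weakly in $H^1(0,T)$, and we can pass to the limit in every equation.

The limit satisfies \eqref{w:ph}--\eqref{w:si} and $\tilde\rho=\rho$, hence also \eqref{mass}. By \eqref{w:mu},
\[
-(\ph\nabla\mu+\sigma\nabla N,\xi)=((\mu+\chi\sigma)\nabla\ph,\xi)=(\nabla\ph\otimes\nabla\ph,\nabla\xi).
\]
Adding \eqref{mass}, tested with $(\frac12u+V)\cdot\xi$, to \eqref{G:v} we obtain \eqref{w:v} for $\xi\in Y_k$.

\paragraph{Passage to the limit as $k\to\infty$.} The same compactness holds for $\ph_k$ and $\sigma_k$. For the velocity we argue as in \cite{ADG}. If $\xi\in Y_i$ is fixed, then $(\rho_kv_k,\xi)$ is bounded in $H^1(0,T)$ by \eqref{w:v}, so it converges uniformly along a diagonal subsequence. Also $(I-\Pi_i)u_k\to0$ in $L^2(Q)$ as $i\to\infty$, uniformly in $k$. It follows that $\int_Q\rho_kv_k\cdot u_k\to\int_Q\rho v\cdot u$, and therefore $\int_Q\rho_k|u_k|^2\to\int_Q\rho|u|^2$. Thus $u_k\to u$ in $L^2(Q)$, and \eqref{w:v}--\eqref{w:si} hold in the limit. Moreover, $(\rho u,\xi)(t)\to(\rho(\ph_0)u_0,\xi)$ as $t\to0$ for all $\xi\in L^2_\sigma$, with $t$ outside a null set.

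By \eqref{init} and \eqref{energy}, the energy of the limit satisfies $\operatorname*{ess\,lim\,sup}_{t\to0}E(t)\le E(0)$. As $t\to0$ we have $\ph(t)\rightharpoonup\ph_0$ in $H^1$ and $\sigma(t)\rightharpoonup\sigma_0$ in $L^2$, and the non-kinetic part of $E$ is lower semicontinuous under this convergence. Hence $\operatorname*{ess\,lim\,sup}_{t\to0}\int_\Omega\rho|u|^2\le\int_\Omega\rho(\ph_0)|u_0|^2$. Expanding $\int_\Omega\rho|u-u_0|^2$ shows that $v_0$ is attained strongly. \qed

\section{Proof of Theorem \ref{thm:reg}: regularization in two dimensions}\label{sec:reg}

From now on (A1)--(A5) hold, and $h=1+\norm{\ph}_{H^2}$. When two solutions are compared we write $\hat f=f_1-f_2$, $m_i=m(\ph_i)$, and so on. We follow the strategy of \cite{AGGi,GOW}: each equation is solved again with the other unknowns frozen, and the new solution is identified with the given one. The identification uses the weighted norm of \cite{BB,CGGG}.

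\begin{lemma}\label{lem:comp}
Let $(v_i,\ph_i,\mu_i,\sigma_i)$, $i=1,2$, have the regularity of Definition \ref{def:weak} and satisfy \eqref{w:ph}, \eqref{w:mu} with the same $\Gamma$ and $\ph_0$. Suppose that $\ph_1\in L^4(0,T;H^2)$, and that $\ph_1\in L^\infty(s,T;H^2)\cap H^1(s,T;H^1)$ for all $s>0$. Then, for $t\le T$,
\[
\cX(t):=\norm{\hat\ph}_{L^\infty(0,t;(H^1)')}+\norm{\hat\ph}_{L^2(0,t;H^1)}
\le C\big(\norm{\ph_2\hat v}_{L^1(0,t;L^2)}+\norm{\hat\sigma}_{L^2(0,t;(H^1)')}\big).
\]
\end{lemma}

\begin{proof}
The function $\hat\ph$ has zero mean. Let $g=\cG_{\ph_1}\hat\ph$ and $Y=\frac12(\hat\ph,g)$, which is comparable to $\norm{\hat\ph}_{(H^1)'}^2$. For $t,t'>0$,
\[
2Y(t')-2Y(t)=\big(\hat\ph(t')-\hat\ph(t),g(t')+g(t)\big)-\big((m_1(t')-m_1(t))\nabla g(t'),\nabla g(t)\big).
\]
On $[s,T]$ the function $g$ is continuous in $H^1$ and bounded in $H^3$. So $Y$ is absolutely continuous there, with $Y'=\langle\pd_t\hat\ph,g\rangle-\frac12(\pd_tm_1,|\nabla g|^2)$. By \eqref{w:ph},
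\[
Y'+(\hat\mu,\hat\ph)=(\hat\ph v_1+\ph_2\hat v-\hat m\nabla\mu_2,\nabla g)-\tfrac12\big(\pd_t\ph_1,m'(\ph_1)|\nabla g|^2\big).
\]
Monotonicity of $F'$ gives $(\hat\mu,\hat\ph)\ge\norm{\nabla\hat\ph}^2-C\norm{\hat\ph}_4^2-\chi(\hat\sigma,\hat\ph)$. Put $a=\norm{\nabla g}$ and $e=\norm{\nabla\hat\ph}+h_1^2a$. By \eqref{ell:N},
\[
\norm{\hat\ph}_4+\norm{\nabla^2g}_4\le Ca^{1/4}e^{3/4},\qquad\norm{\nabla g}_4\le Ca^{3/4}e^{1/4},\qquad\norm{\nabla g}_\infty^2\le Cae .
\]
Thus $\norm{\hat\ph\nabla g}+\norm{m'(\ph_1)|\nabla g|^2}_{H^1}\le Cae$. Young's inequality now yields
\[
Y'+\tfrac12\norm{\nabla\hat\ph}^2\le C\big(h_1^4+\norm{\nabla\mu_2}^2+\norm{\pd_t\ph_1}_{(H^1)'}^2\big)Y+C\norm{\ph_2\hat v}Y^{1/2}+C\norm{\hat\sigma}_{(H^1)'}^2 .
\]
Since $Y(t)\to0$ as $t\to0$, Gronwall's lemma completes the proof.
\end{proof}

We now fix an arbitrary weak solution.

\paragraph{First estimate.} Regard \eqref{w:si} as a linear equation for $\sigma$. We have $v,\nabla\ph\in L^4(Q)$ and $\div(n(\ph)\nabla\ph)\in L^2(Q)$. Any solution in the energy class has $\pd_t\sigma\in L^2(0,T;(H^1)')$, and is therefore unique. Its Galerkin approximations are bounded in the energy class, and testing with $-\Delta\sigma$ gives
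\[
\ddt\norm{\nabla\sigma}^2+c\norm{\Delta\sigma}^2\le C\big(1+\norm{v}_4^4+\norm{\nabla\ph}_4^4\big)\norm{\sigma}_{H^1}^2+C\big(h^2+\norm{S}^2\big).
\]
We multiply by $t$, apply Gronwall's lemma, and read off $\pd_t\sigma$ from the equation. This proves \eqref{reg:si}.

\paragraph{Second estimate.} Keep $v$ and $\sigma$ fixed. In this paragraph $(\ph,\mu)$ denotes a solution in $W_l$ of \eqref{w:ph}, \eqref{G:mu} with $\ph(0)=P_l\ph_0$. Let $\cE=C+\int_\Omega\frac12|\nabla\ph|^2+\Psi_l(\ph)$. Then \eqref{mean} still holds, and testing with $\mu+\chi P_l\sigma$ gives
\[
\cE'+c\norm{\nabla\mu}^2\le C\big(1+\norm{v}_4^2+\norm{\sigma}_{H^1}^2+\norm{\Gamma}^2\big)\cE .
\]
As before, $\norm{\ph}_{H^1}\le C$, \eqref{H2} holds, and $\norm{\nabla\mu}$ and $a:=\norm{\pd_t\ph}_{(H^1)'}$ are bounded in $L^2(0,T)$. By \eqref{GN} and \eqref{tail}, $\norm{(I-P_l)F_l'(\ph)}_4\le C$. Write \eqref{G:mu} as
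\[
-\Delta\ph+F_l'(\ph)=\mu+P_l(\chi\sigma-G'(\ph))+(I-P_l)F_l'(\ph)
\]
and multiply by $F_l'(\ph)^3$. Since $\norm{G'(\ph)}_{H^1}\le Ch$, this and elliptic regularity give
\begin{equation}\label{W24}
\norm{F_l'(\ph)}_4+\norm{\ph}_{W^{2,4}}\le C\big(1+\norm{\nabla\mu}+\norm{\sigma}_{H^1}\big).
\end{equation}

Split $f:=\Gamma-\div(\ph v)=f_1+f_2$, where
\[
(f_1,f_2)=\begin{cases}(-u\cdot\nabla\ph,\ \Gamma-\div(\ph V))&\text{in the singular case},\\
(\Gamma-u\cdot\nabla\ph,\ -\div(\ph V))&\text{in the regular case}.\end{cases}
\]
Then $\norm{f_2}\le C$ and $\norm{f}^2\le\Lambda$. For $C$ large,
$y=\frac12(m\nabla\mu,\nabla\mu)-(f_2,\mu)+C$ is comparable to $1+\norm{\nabla\mu}^2$. Testing \eqref{w:ph} with $\pd_t\mu$ gives, for $t>0$,
\[
y'+(\pd_t\ph,\pd_t\mu)=\tfrac12\big(m'(\ph)\pd_t\ph,|\nabla\mu|^2\big)+(f_1,\pd_t\mu)-(\pd_tf_2,\mu)=:R_1+R_2+R_3 .
\]
Put $e=\norm{\pd_t\ph}_{H^1}$, so that $\norm{\pd_t\ph}^2\le ae$, and let $\delta>0$ be small. From
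\begin{equation}\label{dtmu}
\pd_t\mu=-\Delta\pd_t\ph+P_l\big(\Psi_l''(\ph)\pd_t\ph-\chi\pd_t\sigma\big)
\end{equation}
and $\norm{\pd_t\ph}_4^2\le Ca^{1/2}e^{3/2}$ we get $(\pd_t\ph,\pd_t\mu)\ge\frac12e^2-Ca^2-C\norm{\pd_t\sigma}^2$.

Testing \eqref{w:ph} with $-\Delta\mu$ gives $\norm{\nabla\mu}_{H^1}\le C(\norm{\pd_t\ph}+\norm{f}+h\norm{\nabla\mu})$. Hence
\[
R_1\le C\norm{\pd_t\ph}\norm{\nabla\mu}\norm{\nabla\mu}_{H^1}\le Cy^{1/2}\big(ae+\norm{f}^2+h^2y\big)\le\delta e^2+\Lambda y,
\]
because $a^2$ and $h^2y^{1/2}$ are bounded in $L^1(0,T)$. In $R_2$ we insert \eqref{dtmu}. The term with $F_l''$ occurs only in the singular case, where
\[
(P_lf_1,F_l''(\ph)\pd_t\ph)=(F_l'(\ph)u,\nabla\pd_t\ph)-\big((I-P_l)f_1,F_l''(\ph)\pd_t\ph\big).
\]
By \eqref{tail} the last term is at most $\lambda\norm{\nabla f_1}e$ in absolute value. Since $\norm{u\cdot\nabla\ph}_{H^1}\le C\norm{u}_{H^1}\norm{\ph}_{W^{2,4}}$, estimates \eqref{W24} and \eqref{reg:si} give
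\[
R_2\le C\norm{f_1}_{H^1}(e+\norm{\pd_t\sigma})+\norm{F_l'(\ph)}_4\norm{u}_4e\le\delta e^2+\Lambda y+\Lambda/t .
\]
Finally, $R_3$ consists of $-(\pd_t(\ph V),\nabla\mu)$ and, in the singular case, $-(\pd_t\Gamma,\mu)$. So $R_3\le\delta e^2+\Lambda y$. Altogether $y'+\frac14e^2\le\Lambda y+\Lambda/t$. As $\int_0^Ty\le C$, Gronwall's lemma for $ty$ yields
\[
\sup_{0<t\le T}ty(t)+\int_0^Tte^2\,dt\le C .
\]
Letting $l\to\infty$ as in Section \ref{sec:weak}, we obtain a solution of \eqref{w:ph}, \eqref{w:mu} that satisfies \eqref{H2}, \eqref{reg:ph} and $\sqrt t\,\mu\in L^\infty(0,T;H^1)$. By Lemma \ref{lem:comp} with $\hat v=0$ and $\hat\sigma=0$, it is the given solution.

\paragraph{Third estimate.} We have $\mu-\overline\mu=\cG_\ph(f-\pd_t\ph)$ and $\sqrt t f\in L^2(0,T;H^1)$. So \eqref{ell:N} gives \eqref{reg:mu} and $\sqrt t\,j\in L^2(0,T;H^2)$.

To keep track of powers of $t$, we introduce the averaged norms
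\[
[f]_{r,Y}=t^{-1/r}\norm{f}_{L^r(J_t;Y)},\qquad J_t=(t,2t)\cap(0,T).
\]
They are nondecreasing in $r$ and obey H\"older's inequality. We write $a\lesssim t^\alpha$ if $a\le Ct^\alpha$, and $a\lesssim t^{\alpha-}$ if $a\le C_\eps t^{\alpha-\eps}$ for every $\eps>0$. Put
\[
\omega=|\pd_t\ph|+|\nabla j|+|j||\nabla\ph|,\qquad\text{so that}\qquad|\nabla b|+|b||\nabla\ph|\le C\omega .
\]
The bounds obtained so far, \eqref{H2} and interpolation give, for $2\le p<\infty$,
\begin{equation}\label{table}
\begin{gathered}
{}[\mu]_{\infty,H^1}+[\sigma]_{\infty,H^1}+[\ph]_{\infty,W^{2,4}}\lesssim t^{-\frac12},\qquad
[\ph]_{\infty,H^2}\lesssim t^{-\frac14},\qquad[\ph]_{\infty,L^\infty}\lesssim t^{0-},\\
[\nabla\ph]_{\infty,L^p}\lesssim t^{-\frac14+\frac1{2p}},\qquad[\pd_t\ph]_{2,L^p}\lesssim t^{-1+\frac1{2p}},\\
[j]_{4,L^\infty}\lesssim t^{-\frac34},\qquad[j]_{2,H^2}+[\omega]_{2,L^p}\lesssim t^{-1}.
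\end{gathered}
\end{equation}
For $\pd_t\ph$ we interpolated between $[\pd_t\ph]_{2,(H^1)'}\lesssim t^{-1/2}$ and $[\pd_t\ph]_{2,H^1}\lesssim t^{-1}$.

\paragraph{Fourth estimate.} The bound $t^{-3/4}$ on $b$ is too weak to treat $b\cdot\nabla v$ as a perturbation of the Stokes system near $t=0$. We therefore test with the derivative
\[
\dot z=\pd_tz+b\cdot\nabla z,
\]
in the manner of Hoff's estimates for the material derivative \cite{Hoff}. Let $\WW_s=H^1(s,T;L^2_\sigma)\cap L^2(s,T;D(\Stokes))$.

\begin{lemma}\label{lem:Stokes}
Let $Lz=\mathcal B\nabla z+\beta z$, with a tensor field $\mathcal B\in L^4(Q)$ and $\beta\in L^2(0,T;L^\infty)$. Consider
\begin{equation}\label{lin}
\pm\rho\dot z-\div(2\eta(\ph)\der z)+\nabla\pi=Lz+f .
\end{equation}
\begin{enumerate}
\item[$\mathrm{(a)}$] Let $s>0$ and $f\in L^2(s,T;L^2)$. For each datum in $H^1_{0,\sigma}$, prescribed at time $s$ for the sign $+$ and at time $T$ for the sign $-$, there is a unique solution in $\WW_s$.
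\item[$\mathrm{(b)}$] Let $z$ be a solution that lies in $\WW_s$ for all $s>0$, with $z(T)=0$ if the sign is $-$. If $\norm{z}_{L^\infty(0,T;L^2)}+\norm{z}_{L^2(0,T;H^1)}+\sup_tt[f]_{2,L^2}\le K$, then
\[
[z]_{\infty,H^1}\lesssim t^{-\frac12-},\qquad[z]_{2,H^2}+[\dot z]_{2,L^2}\lesssim t^{-1-},
\]
with constants that depend on $z$ and $f$ only through $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $y=\int_\Omega\eta|\der z|^2$, which is comparable to $\norm{z}_{H^1}^2$. For $z\in\WW_s$, mollification in time gives
\begin{equation}\label{id1}
(-\div(2\eta\der z),\pd_tz)=y'-(\pd_t\eta,|\der z|^2).
\end{equation}
Test \eqref{lin} with $\Stokes z$, use \eqref{ell:S}, and then read off $\nabla\pi$. This gives
\begin{equation}\label{zH2}
\norm{z}_{H^2}+\norm{\nabla\pi}\le C\big(\norm{\dot z}+\norm{Lz}+\norm{f}+h^2y^{1/2}\big).
\end{equation}
Moreover $\norm{Lz}^2\le\delta\norm{z}_{H^2}^2+\Lambda y$ for any $\delta>0$.

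(a) On $(s,T)$ we have $b\in L^4(s,T;L^4)$, so $\rho b\cdot\nabla z$ may be included in $Lz$. Galerkin approximations in $Y_k$ then satisfy the bound on $\norm{z}_{H^2}$ in \eqref{zH2}, with $\pd_tz$ in place of $\dot z$. Test with $\pm\pd_tz$, and use \eqref{id1} and $|(\pd_t\eta,|\der z|^2)|\le C\norm{\pd_t\ph}y^{1/2}\norm{z}_{H^2}$. We find
\[
\pm y'+c\big(\norm{\pd_tz}^2+\norm{z}_{H^2}^2\big)\le\Lambda_sy+C\norm{f}^2,\qquad\Lambda_s\in L^1(s,T).
\]
This gives existence. The same inequality holds for solutions in $\WW_s$, and gives uniqueness.

(b) For a.e.\ time, $b\in H^2$ is tangential and $z$ vanishes on $\pd\Omega$, so $b\cdot\nabla z\in H^1_0$. Two integrations by parts give
\begin{equation}\label{id2}
(-\div(2\eta\der z),b\cdot\nabla z)=(2\eta\der z,\nabla z\nabla b)-(\div(\eta b),|\der z|^2).
\end{equation}
The field $b\cdot\nabla z-z\cdot\nabla b+z\div b\in H^1_0$ is solenoidal. Hence
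\[
|(\nabla\pi,\dot z)|=|(\nabla\pi,z\cdot\nabla b-z\div b)|\le C\norm{\nabla\pi}\norm{\omega z}.
\]
Testing \eqref{lin} with $\pm\dot z$, and using \eqref{id1} and \eqref{id2}, we obtain
\[
\pm y'+c\norm{\dot z}^2\le C\int_\Omega\omega|\nabla z|^2+C\norm{\nabla\pi}\norm{\omega z}+C\norm{Lz+f}^2 .
\]
Let $2<p<\infty$ and $\frac1p+\frac1q=\frac12$. By \eqref{GN}, the first two terms on the right are at most $C\norm{\omega}_p\norm{z}_q(\norm{z}_{H^2}+\norm{\nabla\pi})$, and $\norm{z}_q^2\le Cy^{2/p}$. With \eqref{zH2} and $h^4\in L^1(0,T)$ we arrive at
\[
\pm y'+c\big(\norm{\dot z}^2+\norm{z}_{H^2}^2\big)\le\Lambda y+C\norm{f}^2+C\norm{\omega}_p^2\,y^{2/p}.
\]
Choose a time $s$ with $y(s)\le C/t$. For the sign $+$ take $s\in(t/2,t)$. For the sign $-$ take $s\in(2t,4t)$ if $4t\le T$, and $s=T$ otherwise. Let $y^*$ be the supremum of $1+y$ over the smallest interval containing $s$ and $J_t$. By Gronwall's lemma and \eqref{table},
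\[
y^*+\int_{J_t}\big(\norm{\dot z}^2+\norm{z}_{H^2}^2\big)\le Ct^{-1}(y^*)^{2/p}.
\]
So the left-hand side is at most $Ct^{-p/(p-2)}$, and $p$ is arbitrarily large.
\end{proof}

We apply the lemma with the sign $+$ and
\[
Lz=-\rho v\cdot\nabla z-\Theta z,\qquad
f=-\rho\pd_tV-M\cdot\nabla V-\Theta V+\div(2\eta\der V-\nabla\ph\otimes\nabla\ph).
\]
By \eqref{table}, $[f]_{2,L^2}\lesssim t^{-1}$. Since $v\otimes M\in L^2(s,T;L^2)$ for $s>0$, equation \eqref{w:v} extends by density to
\begin{equation}\label{w:vt}
\ddt(\rho v,z)=(v,\rho\pd_tz+M\cdot\nabla z)-(2\eta\der v,\der z)+(\nabla\ph\otimes\nabla\ph,\nabla z),\qquad z\in\WW_s .
\end{equation}
For a.e.\ $s$ we have $u(s)\in H^1_{0,\sigma}$. Let $\tilde u\in\WW_s$ solve \eqref{lin} with this datum. By \eqref{mass}, $\tilde u+V$ satisfies \eqref{w:vt} in place of $v$, with the same $\ph$ and $M$. Thus $w=u-\tilde u$ satisfies
\[
\int_s^T\big(w,\rho\pd_tz+M\cdot\nabla z+\div(2\eta\der z)\big)\,dt=0
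\]
for all $z\in\WW_s$ with $z(T)=0$. By part (a) with the sign $-$, we can choose $z$ so that the second factor equals $w$ up to a gradient. Hence $w=0$, and $u\in\WW_s$ solves \eqref{lin}. Part (b) now gives
\begin{equation}\label{table:v}
[v]_{\infty,H^1}\lesssim t^{-\frac12-},\qquad[v]_{2,H^2}+[\dot v]_{2,L^2}\lesssim t^{-1-}.
\end{equation}
Summing over dyadic intervals proves \eqref{reg:v}. \qed

\section{Proof of Theorem \ref{thm:uniq}: uniqueness in two dimensions}\label{sec:uniq}

Let $(v_i,\ph_i,\mu_i,\sigma_i)$, $i=1,2$, be weak solutions with the same data. Both satisfy \eqref{table} and \eqref{table:v}, and $\hat v$ is solenoidal. The function
\[
\cV(t)=\sup_{0<s\le t}s^{-1/2}\norm{\hat v}_{L^2(0,s;L^2)}
\]
is bounded and nondecreasing. We will show that $\cV(\tau)\le C\tau^\gamma\cV(\tau)$ for some $\gamma>0$ and all small $\tau$. In this section $t$ is small, and in particular $4t\le\min\{1,T\}$.

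\paragraph{First estimate: the order parameter and the nutrient.} The function $\hat\sigma$ has zero mean. Let $-\Delta\zeta=\hat\sigma$, $\pd_\nu\zeta=0$, $\overline\zeta=0$. From \eqref{w:si},
\[
\frac12\ddt\norm{\nabla\zeta}^2+(n_1\hat\sigma,\hat\sigma)=\big(\hat\sigma(v_1+\nabla n_1)+\sigma_2\hat v+H,\nabla\zeta\big),
\]
where $H=\chi n_1\nabla\hat\ph-\hat n\nabla(\sigma_2-\chi\ph_2)$. We have $\norm{\nabla\zeta}_4^2\le C\norm{\nabla\zeta}\norm{\hat\sigma}$ and $v_1+\nabla n_1\in L^4(Q)$. With $Q_t=\Omega\times(0,t)$, Gronwall's lemma gives
\[
\sup_{(0,t)}\norm{\nabla\zeta}^2+\norm{\hat\sigma}_{L^2(Q_t)}^2\le C\norm{\sigma_2\hat v+H}_{L^{4/3}(Q_t)}\norm{\nabla\zeta}_{L^4(Q_t)}.
\]
The left-hand side controls $\norm{\nabla\zeta}_{L^4(Q_t)}^2$, and $\sigma_2\in L^4(Q)$. Hence
\[
\norm{\hat\sigma}_{L^\infty(0,t;(H^1)')}\le Ct^{1/2}\cV(t)+C\norm{H}_{L^{4/3}(Q_t)} .
\]
Let $\cX$ be as in Lemma \ref{lem:comp}, and put $\mathcal K(t)=\sup_{s\le t}s^{-1/2}\cX(s)$. This is finite, because $\hat\ph\in L^\infty(0,T;H^1)\cap H^1(0,T;(H^1)')$ and $\hat\ph(0)=0$. By \eqref{table}, $\norm{H(s)}_{4/3}\le Cs^{-1/2}\norm{\hat\ph(s)}_{H^1}$. So the norm of $H$ in $L^{4/3}(\Omega\times J_s)$ is at most $Cs^{-1/4}\cX(2s)$, and dyadic summation gives $\norm{H}_{L^{4/3}(Q_t)}\le Ct^{1/4}\mathcal K(t)$. Lemma \ref{lem:comp} and the bound on $\norm{\ph_2}_\infty$ in \eqref{table} now yield
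\[
\cX(t)\le C_\eps t^{1-\eps}\cV(t)+Ct^{3/4}\mathcal K(t).
\]
For $\eps<\frac12$ it follows that $\mathcal K(t)\le C_\eps t^{1/2-\eps}\cV(t)+Ct^{1/4}\mathcal K(t)$. For small $t$ the last term can be absorbed, and
\begin{equation}\label{XV}
\cX(t)\lesssim t^{1-}\cV(t).
\end{equation}

\paragraph{Second estimate: decomposition of the flux difference.} Define
\[
g=\cG_{\ph_1}\hat\ph,\qquad X=m_1\nabla g,\qquad\text{so that}\qquad\div X=-\hat\ph,\quad X\cdot\nu=0 .
\]
In bounds on $J_t$ we abbreviate $\cV=\cV(2t)$. By \eqref{XV}, \eqref{ell:N}, $h_1^2\lesssim t^{-1/2}$ and interpolation, for $2\le p<\infty$,
\begin{equation}\label{table:X}
\begin{gathered}
{}[X]_{\infty,L^2}\lesssim t^{1-}\cV,\qquad[X]_{2,H^2}+[\hat\ph]_{2,H^1}\lesssim t^{\frac12-}\cV,\\
[X]_{4,L^\infty}\lesssim t^{\frac34-}\cV,\qquad[\hat\ph]_{2,L^p}\lesssim t^{\frac12+\frac1{2p}-}\cV .
\end{gathered}
\end{equation}
Difference quotients in $(m_1\nabla g,\nabla\zeta)=(\hat\ph,\zeta)$ show that $\nabla g,X\in H^1(s,T;L^2)$ for $s>0$. We write
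\begin{equation}\label{decomp}
\hat j=\pd_tX+Z .
\end{equation}
Then $Z=-m_1\nabla\psi-Z_0$, where $\psi=\hat\mu+\pd_tg$ and $Z_0=\hat m\nabla\mu_2+\pd_tm_1\nabla g$. By \eqref{w:ph},
\[
(Z,\nabla\zeta)=-(\hat\ph v_1,\nabla\zeta)+(\hat v\cdot\nabla\ph_2,\zeta-\overline\zeta)\qquad\text{for all }\zeta\in H^1 .
\]
From now on $p>2$ is the exponent of Lemma \ref{lem:known}(b) for the bounds of $m$, and $\frac1p+\frac1q=\frac12$. Since $\norm{\zeta-\overline\zeta}_q\le C\norm{\nabla\zeta}_{p/(p-1)}$, that lemma gives
\[
\norm{Z}_p\le C\big(\norm{\hat\ph}_p\norm{j_2}_\infty+\norm{\pd_t\ph_1}_p\norm{X}_\infty+\norm{\hat\ph}_{H^1}\norm{v_1}_{H^1}+\norm{\hat v}\norm{\nabla\ph_2}_p\big).
\]
We use \eqref{table}, \eqref{table:X}, $[v_1]_{2,H^1}\lesssim t^{-1/2}$ and $[\hat v]_{2,L^2}\le C\cV$, and conclude that
\begin{equation}\label{Z}
[Z]_{1,L^p}\lesssim t^{-\frac14+\frac1{2p}-}\cV .
\end{equation}

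\paragraph{Third estimate: the difference of the drifts.} Each $b_i$ obeys a bound of order $t^{-3/4}$. We claim the better bound
\begin{equation}\label{bhat}
[\hat b]_{4/3,L^\infty}\lesssim t^{-\frac7{10}-}.
\end{equation}
No factor $\cV$ is needed here. As $\hat b=0$ when $\kappa=0$, we consider only the singular case. The idea that convexity gives fractional time regularity to the velocity of a gradient flow is taken from Savar\'e \cite{Sav}.

Consider one of the two solutions and drop the index. Let $\ell=t^{7/5}$ and $f^\ell(s)=\frac1\ell\int_s^{s+\ell}f$. The functional $\mathcal F(\ph)=\int_\Omega\frac12|\nabla\ph|^2+F(\ph)$ is convex and lower semicontinuous on $L^2$, and $\xi=\mu+\chi\sigma-G'(\ph)$ belongs to $\pd\mathcal F(\ph)$ at a.e.\ time. Away from time zero, $\xi$ and $\pd_t\ph$ are square integrable. So the chain rule \cite[Lemme 3.3]{Br} applies: $\mathcal F(\ph)$ is locally absolutely continuous, with derivative $(\pd_t\ph,\xi)$. For a.e.\ $s\in J_t$, the subgradient inequality at time $s$ gives
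\[
\int_s^{s+\ell}\big(\pd_t\ph(r),\xi(r)-\xi(s)\big)\,dr\ge0 .
\]
Put $\cD(r)=\int_\Omega|j(r)|^2/m(\ph(r))$. We use $\norm{\xi-\mu}\le C$, and \eqref{w:ph} at time $r$ with $\zeta=\mu(r)-\mu(s)$. Since $\norm{\ph v}+\norm{\Gamma}\le C$ and $\norm{\zeta}_{H^1}\le Ct^{-1/2}$, we obtain
\[
\cD^\ell(s)\le\int_\Omega\frac{j^\ell(s)\cdot j(s)}{m(\ph(s))}+C\big(\norm{\pd_t\ph}\big)^\ell(s)+Ct^{-1/2}.
\]
By \eqref{table}, $\norm{\ph(r)-\ph(s)}\le C\ell^{1/2}t^{-1/4}$ for $s\le r\le s+\ell$. So Jensen's inequality gives
\[
\int_\Omega\frac{|j^\ell(s)|^2}{m(\ph(s))}\le\cD^\ell(s)+C\ell^{1/2}t^{-1/4}\big(\norm{j}_4^2\big)^\ell(s).
\]
Expanding the square and using these two inequalities, we find on $J_t$ that
\[
\int_\Omega\frac{|j-j^\ell|^2}{m(\ph)}\le\cD-\cD^\ell+C\big(\norm{\pd_t\ph}\big)^\ell+Ct^{-1/2}+C\ell^{1/2}t^{-1/4}\big(\norm{j}_4^2\big)^\ell .
\]
We average over $J_t$. Since $0\le\cD\le C/t$ on $(t,3t)$, we have $\int_{J_t}(\cD-\cD^\ell)\le C\ell/t$. Also $\norm{j}_4^2\le\norm{j}\norm{j}_\infty$ has average at most $Ct^{-5/4}$ on $(t,3t)$. Therefore
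\begin{equation}\label{Besov}
[j-j^\ell]_{2,L^2}^2\le C\big(\ell t^{-2}+t^{-3/4}+\ell^{1/2}t^{-3/2}\big)\le Ct^{-4/5}.
\end{equation}

By \eqref{decomp}, $\hat j^\ell(s)=\ell^{-1}(X(s+\ell)-X(s))+Z^\ell(s)$. As $\cV$ is bounded, \eqref{table:X} and \eqref{Z}, used on $J_t$ and $J_{2t}$, give $[\hat j^\ell]_{1,L^2}\lesssim t^{-2/5-}$. With \eqref{Besov} for both solutions we get $[\hat j]_{1,L^2}\lesssim t^{-2/5-}$, and hence
\[
[\hat j]_{4/3,L^\infty}\le C[\hat j]_{1,L^2}^{1/2}[\hat j]_{2,H^2}^{1/2}\lesssim t^{-\frac7{10}-}.
\]
Finally, on $J_t$ we have $\norm{\hat\ph}^2=(X,\nabla\hat\ph)\lesssim t^{1-}$ and $\norm{\hat\ph}_{H^2}\lesssim t^{-1/4}$, so $\norm{\hat\ph}_\infty\lesssim t^{1/8-}$. Thus $[\hat\ph j_2]_{4/3,L^\infty}\lesssim t^{-5/8-}$. Since $|\hat b|\le C(|\hat j|+|\hat\ph||j_2|)$, this proves \eqref{bhat}.

\paragraph{The dual problem.} Fix a small $\tau>0$, and let $f$ satisfy $\norm{f}_{L^2(Q)}\le\tau^{-1/2}$ and vanish after time $\tau$. By Lemma \ref{lem:Stokes}(a) there is a function $z$, lying in $\WW_s$ for all $s>0$ and vanishing on $[\tau,T]$, such that
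\begin{equation}\label{dual}
-\rho_1\pd_tz-M_1\cdot\nabla z-\rho_1(\nabla z)^\top v_2-\div(2\eta_1\der z)+\nabla\pi=f .
\end{equation}
Here $w\cdot(\nabla z)^\top v_2=v_2\cdot(w\cdot\nabla z)$ for every vector $w$. Testing with $z$ and using \eqref{mass} gives
\[
-\ddt(\rho_1z,z)+c\norm{\nabla z}^2\le C\big(\norm{\Theta}_\infty+\norm{v_2}_4^4\big)\norm{z}^2+2\norm{f}\norm{z}.
\]
We have $\norm{f}_{L^1(0,T;L^2)}\le1$ and $t[f]_{2,L^2}\le1$ for all $t$. So Lemma \ref{lem:Stokes}(b) applies, with $K$ independent of $\tau$ and $f$. Put
\[
\dot z=\pd_tz+b_1\cdot\nabla z,\qquad\dot v_2=\pd_tv_2+b_2\cdot\nabla v_2 .
\]
For $w\in\{z,v_2\}$ and $2\le r<\infty$, that lemma, \eqref{table:v} and interpolation give
\begin{equation}\label{table:z}
\begin{gathered}
{}[w]_{\infty,H^1}\lesssim t^{-\frac12-},\qquad[w]_{\infty,L^r}\lesssim t^{-\frac12+\frac1r-},\\
[\nabla w]_{2,L^4}\lesssim t^{-\frac34-},\qquad[\dot w]_{2,L^2}\lesssim t^{-1-}.
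\end{gathered}
\end{equation}

We subtract the identities \eqref{w:vt} for the two solutions, noting that
\[
\widehat{\rho v}=\rho_1\hat v+\kappa\hat\ph v_2,\qquad
\widehat{v\otimes M}=\hat v\otimes M_1+v_2\otimes(\rho_1\hat v+\kappa\hat\ph v_2+\kappa\hat j).
\]
By \eqref{dual} and \eqref{decomp},
\[
\ddt(\widehat{\rho v},z)=-(\hat v,f)+I_1+I_2+I_3+I_4+\kappa\big[(\hat\ph v_2,\pd_tz)+(v_2,\pd_tX\cdot\nabla z)\big],
\]
where
\begin{align*}
I_1&=\kappa(\hat\ph v_2,v_2\cdot\nabla z),&I_2&=-(2\hat\eta\der v_2,\der z),\\
I_3&=(\nabla\hat\ph\otimes\nabla\ph_1+\nabla\ph_2\otimes\nabla\hat\ph,\nabla z),&I_4&=\kappa(v_2,Z\cdot\nabla z).
\end{align*}
Since $\div X=-\hat\ph$, the product rule and an integration by parts in space give
\[
(\hat\ph v_2,\pd_tz)+(v_2,\pd_tX\cdot\nabla z)=\ddt(v_2,X\cdot\nabla z)+(X\cdot\nabla v_2,\pd_tz)-(\pd_tv_2,X\cdot\nabla z).
\]
This is justified by mollification in time, because $v_2$, $X$ and $z$ belong to $H^1(s,T;L^2)\cap L^2(s,T;H^2)$ for $s>0$. We substitute
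\[
\pd_tz=\dot z-b_1\cdot\nabla z,\qquad\pd_tv_2=\dot v_2-b_1\cdot\nabla v_2+\hat b\cdot\nabla v_2 .
\]
With $\Phi=(\widehat{\rho v},z)-\kappa(v_2,X\cdot\nabla z)$, the result is
\begin{equation}\label{identity}
\Phi'=-(\hat v,f)+\sum_{k=1}^7I_k,\qquad\Phi(\tau)=0,
\end{equation}
where
\begin{align*}
I_5&=\kappa(X\cdot\nabla v_2,\dot z)-\kappa(\dot v_2,X\cdot\nabla z),\\
I_6&=\kappa(b_1\cdot\nabla v_2,X\cdot\nabla z)-\kappa(X\cdot\nabla v_2,b_1\cdot\nabla z),\\
I_7&=-\kappa(\hat b\cdot\nabla v_2,X\cdot\nabla z).
\end{align*}

\paragraph{Fourth estimate: the error terms.} Write $[I]=t^{-1}\int_{J_t}|I|$. H\"older's inequality, together with \eqref{table}, \eqref{table:X}, \eqref{Z}, \eqref{bhat} and \eqref{table:z}, gives
\begin{alignat*}{2}
[I_1]&\le C[\hat\ph]_{2,L^4}[v_2]_{\infty,L^8}^2[z]_{\infty,H^1}&&\lesssim t^{-\frac58-}\cV,\\
[I_2]&\le C[\hat\ph]_{2,L^4}[\nabla v_2]_{2,L^4}[z]_{\infty,H^1}&&\lesssim t^{-\frac58-}\cV,\\
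[I_3]&\le C[\hat\ph]_{2,H^1}\big([\nabla\ph_1]_{\infty,L^4}+[\nabla\ph_2]_{\infty,L^4}\big)[\nabla z]_{2,L^4}&&\lesssim t^{-\frac38-}\cV,\\
[I_4]&\le C[Z]_{1,L^p}[v_2]_{\infty,L^q}[z]_{\infty,H^1}&&\lesssim t^{-\frac34-\frac1{2p}-}\cV,\\
[I_5]&\le C[X]_{4,L^\infty}\big([v_2]_{\infty,H^1}[\dot z]_{2,L^2}+[\dot v_2]_{2,L^2}[z]_{\infty,H^1}\big)&&\lesssim t^{-\frac34-}\cV,\\
[I_7]&\le C[\hat b]_{4/3,L^\infty}[X]_{4,L^\infty}[v_2]_{\infty,H^1}[z]_{\infty,H^1}&&\lesssim t^{-\frac{19}{20}-}\cV .
\end{alignat*}
For $I_6$ a direct estimate would only give $t^{-1-}\cV$, and we use a cancellation. The matrix $\mathcal A=b_1\otimes X-X\otimes b_1$ is antisymmetric. So the second derivatives of $v_2$ drop out when we integrate by parts:
\[
I_6=\kappa\sum_{k,l}\int_\Omega\mathcal A_{kl}\,\pd_kv_2\cdot\pd_lz=-\kappa\sum_{k,l}\int_\Omega(\pd_l\mathcal A_{kl})\,\pd_kv_2\cdot z .
\]
Consequently,
\[
[I_6]\le C\big([\omega_1]_{2,L^8}[X]_{4,L^\infty}+[j_1]_{4,L^\infty}[X]_{2,H^2}\big)[v_2]_{\infty,H^1}[z]_{\infty,L^{8/3}}\lesssim t^{-\frac78-}\cV .
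\]
Since $p>2$, all seven exponents exceed $-1$. Fix $0<\gamma<\min\{\frac1{20},\frac14-\frac1{2p}\}$. Summing over $t=2^{-i}\tau$, $i\ge1$, we obtain
\begin{equation}\label{sum}
\sum_{k=1}^7\int_0^\tau|I_k|\le C\tau^\gamma\cV(\tau).
\end{equation}

\paragraph{End of the proof.} Both velocities attain $v_0$ strongly, and $z$ is bounded in $L^2$. Hence, as $t\to0$,
\[
[\Phi]\le C[\hat v]_{\infty,L^2}+C[\hat\ph]_{2,L^2}[v_2]_{\infty,L^4}[z]_{\infty,L^4}+C[X]_{4,L^\infty}[z]_{\infty,H^1}\longrightarrow0,
\]
the last two terms being $\lesssim t^{1/4-}$. So $\Phi(s_i)\to0$ along some sequence $s_i\to0$. Integrating \eqref{identity} over $(s_i,\tau)$ and using \eqref{sum}, we find
\[
\int_0^\tau(\hat v,f)\,dt\le C\tau^\gamma\cV(\tau).
\]
The supremum of the left-hand side over all admissible $f$ is $\tau^{-1/2}\norm{\hat v}_{L^2(0,\tau;L^2)}$. The right-hand side is nondecreasing in $\tau$, so $\cV(\tau)\le C\tau^\gamma\cV(\tau)$. Thus $\hat v=0$ on $(0,\tau)$ for small $\tau$. The first estimate then gives $\hat\ph=0$ and $\hat\sigma=0$ there, and \eqref{w:mu} gives $\hat\mu=0$.

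Let $t_*>0$ be the supremum of the times up to which the two solutions agree. By Theorem \ref{thm:reg}, $(v_i,\ph_i,\sigma_i)$ is continuous on $(0,T]$ with values in $L^2\times H^1\times L^2$. If $t_*<T$, the two quadruples are weak solutions on $[t_*,T]$ with the same admissible data. The argument above then shows that they agree beyond $t_*$, a contradiction. Hence $t_*=T$. Together with Theorem \ref{thm:weak}, this proves Theorem \ref{thm:uniq}. \qed

\section{Conclusion}

For prescribed mass transfer terms and singular potentials, the general model of \cite{LW} has global weak solutions in two and three dimensions, with arbitrary density contrast and a velocity that need not be solenoidal. In two dimensions these solutions are strong for positive times and unique in the energy class. The same conclusions hold for the regular potentials of \cite{LW} with equal densities.

Two questions are not settled here. First, our argument uses that the two solutions have the same initial data, so it does not give a Lipschitz estimate like the one proved for strong solutions in \cite[Theorem 3]{LW}. Second, sources depending on $\ph$ and $\sigma$ are not covered. For such sources the means of $\ph_1$ and $\ph_2$ may differ, and Lemma \ref{lem:comp} would have to be replaced.

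\end{document}
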